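\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\avg}{\delta^{\mathrm{avg}}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\bS}{\mathbf{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\title{Averaged Dehn Functions Beyond Nilpotent Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The averaged Dehn function measures the area needed to fill a random closed path in a Cayley graph. We show that many groups which are far from hyperbolic satisfy a linear isoperimetric inequality on average. If a finitely presented subgroup of $\GL_k(\C)$ has subexponential Dehn function and no infinite solvable normal subgroup, then $\avg(n)=O(n)$ for some finite generating set. A finitely presented acylindrically hyperbolic group has such a generating set if and only if its Dehn function is at most exponential. Examples include $\SL_k(\Z)$ for $k\ge5$, mapping class groups, and $\Out(F_k)$. We also show that Young's prediction of subexponential growth for $BS(1,q)$, with the usual generators, is true for $q\le 4$ and false for large $q$.
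\end{abstract}
\maketitle

\section{Introduction}

The Dehn function of a finitely presented group records the area needed to fill the worst closed curve of each length, and it is at most linear exactly when the group is hyperbolic. Gromov \cite[5.A$'_6$]{Gro} suggested replacing the worst curve by a random one, and expected the resulting averaged Dehn function to be smaller in many groups. This was proved for abelian groups in \cite{KR,BV} and for nilpotent groups by Young \cite{You}, who showed that averaging turns an upper bound $n^\alpha$, $\alpha>2$, into $n^{\alpha/2}$. Young asked what happens in other groups and how far apart the two functions can be. He also predicted that the solvable Baumslag--Solitar groups have subexponential averaged Dehn function. The difficulty is that a random closed curve is a random walk conditioned on an unlikely event, and in most groups there are no estimates of transition probabilities precise enough to describe it.

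In this paper we show that, for suitable finite generating sets, the averaged Dehn function is at most linear in two large classes of groups. The first consists of the linear groups in characteristic zero with subexponential Dehn function and no infinite solvable normal subgroup. It contains $\SL_k(\Z)$ for $k\ge 5$ and the cocompact lattices in linear semisimple Lie groups. The second consists of the acylindrically hyperbolic groups with at most exponential Dehn function. It contains $\Out(F_k)$, $k\ge 3$, where averaging takes an exponential function to a linear one, and no faster function can be made linear by averaging.

We also answer the question about $BS(1,q)$. Each of these groups has a generating set for which the averaged Dehn function is $\exp(\Theta(n^{1/3}))$. The usual generators have this property when $q\le4$, but give exponential growth when $q$ is large. For $q=2$, growth at least $2^{\sqrt n}$ was proposed on heuristic and numerical grounds in \cite{BGKL}; our result shows that the exponent is $1/3$.

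The closest earlier results for nonamenable groups concern a different model, in which an unconditioned random walk is closed up by a combing line. Sisto \cite{Sis} and Garc\'ia-Mej\'ia and Goldsborough \cite{GG} bound the expected area of such a loop by $n(\log n)^{O(1)}$ in relatively and acylindrically hyperbolic groups with polynomial Dehn function. Their proofs use the fact that the walk escapes along a quasi-geodesic, which a closed path cannot do.

Our method is to erase cycles from a random closed path until nothing is left, and to show that long cycles are exponentially rare. To arrange this we add a basis of a large free subgroup to the generators. (Enlarging the generating set to obtain tree-like behavior is an idea used for percolation in \cite{PS}.) The main step is a count: the linear groups above have, modulo a finite subgroup, Cayley graphs of arbitrarily large degree $\Delta$ with at most $(C\Delta^{2/5})^j$ simple cycles of length $j\ge3$ through a vertex. Since there are at least $\Delta^{j/2}$ closed paths of even length $j$, a random closed path seldom uses a long one.

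Section \ref{defs} contains the definitions and the statements of the theorems. In section \ref{circuits} we reduce linear upper bounds to counting, and in section \ref{acyl} we treat acylindrically hyperbolic groups. Section \ref{cycles} gives a criterion for a group to have few simple cycles, which we verify for linear groups in section \ref{linear}. Section \ref{bs}, on Baumslag--Solitar groups, uses only the definitions.

\section{Definitions}\label{defs}

We use $O$ and $\Theta$ in the usual way, and $c,C$ denote positive constants which may change from line to line.

Let $G=\langle e_1,\dots,e_d\mid r_1,\dots,r_s\rangle$ be a finitely presented group with identity $e$. The \emph{letters} are the $\Delta=2d+1$ symbols $e,e_1^{\pm1},\dots,e_d^{\pm1}$, and a \emph{word} is any string of letters; these are the lazy words of \cite{You}. A word is \emph{trivial} if it represents $e$. Its \emph{area} $\delta(w)$ is then the least number of conjugates of the $r_i^{\pm1}$ whose product equals $w$ in the free group. Let $W_n$ be the set of trivial words of length $n$. The Dehn function and the averaged Dehn function are
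$$\delta(n)=\max_{w\in W_n}\delta(w),\qquad \avg(n)=\frac1{|W_n|}\sum_{w\in W_n}\delta(w).$$
A change of relators changes areas by a bounded factor, so we only need to specify the generators. The Dehn function is \emph{subexponential} if $\delta(n)=O(b^n)$ for every $b>1$, and \emph{at most exponential} if this holds for some $b$. Neither property depends on the presentation.

Our main result is the following.

\begin{thm}\label{thm:linear}
Let $G$ be a finitely presented subgroup of $\GL_k(\C)$ with no infinite solvable normal subgroup. Every finite subset of $G$ lies in a finite generating set with the following properties.
\begin{enumerate}
\item[(a)] If the Dehn function of $G$ is subexponential, then $\avg(n)=O(n)$.
\item[(b)] In any case, there is a $C$ such that $\delta(w)\le Cn\bigl(1+\delta(\lceil C\log n\rceil)\bigr)$ for all but a proportion $O(1/n)$ of the words $w\in W_n$.
\end{enumerate}
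\end{thm}

Part (a) applies to $\SL_k(\Z)$ for $k\ge5$, whose Dehn function is quadratic \cite{YouSL}, to cocompact lattices in linear semisimple Lie groups, and to direct products of nonabelian free groups. The Dehn function of $\SL_3(\Z)$ is exponential \cite{Eps,Leu}, and part (b) gives generators for which almost all of its trivial words have polynomial area. The assumption on normal subgroups cannot be dropped, since the three-dimensional Heisenberg group has $\avg(n)=\Theta(n^{3/2})$ for every presentation \cite{You}.

For acylindrically hyperbolic groups we obtain a necessary and sufficient condition.

\begin{thm}\label{thm:acyl}
A finitely presented acylindrically hyperbolic group has a finite generating set with $\avg(n)=O(n)$ if and only if its Dehn function is at most exponential. This generating set can be chosen to contain any given finite set.
\end{thm}

Mapping class groups of closed orientable surfaces of genus at least $2$ and the groups $\Out(F_k)$, $k\ge 3$, are acylindrically hyperbolic \cite{DGO,Osin}. Their Dehn functions are at most quadratic \cite{Mos} and exponential \cite{BrV}, respectively, so the theorem applies to both.

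Finally, for $q\ge2$, let $BS(1,q)=\langle a,t\mid tat^{-1}=a^q\rangle$.

\begin{thm}\label{thm:bs}
For the generators $t,a,a^2,\dots,a^q$ of $BS(1,q)$,
$$\avg(n)=\exp(\Theta(n^{1/3})).$$
For the generators $t,a$, the same holds if $q\le4$, while $\avg(n)=\exp(\Theta(n))$ if $q>625$.
\end{thm}

\section{Circuits}\label{circuits}

Let $\lambda$ be the left regular representation of $G$, and let $A=\sum_y\lambda(y)$, the sum over all letters. In this section we assume that
\begin{equation}\label{eq:norm}
\Delta\ge384^2\qquad\text{and}\qquad\|A\|\le3\sqrt\Delta.
\end{equation}
This is easy to arrange. If we add to a fixed generating set $S$ a basis of a free subgroup of rank $m$, then Kesten's computation for free groups \cite{Kes} gives $\|A\|\le2\sqrt{2m-1}+2|S|+1$. So \eqref{eq:norm} holds once $m$ is large in terms of $|S|$.

Let $H\le G$ be a finite or virtually free subgroup, generated by a subset $Y$ of the generators. A letter is \emph{inner} if it represents an element of $H$ and \emph{outer} otherwise. A \emph{circuit} of size $j\ge2$ is a sequence $c=(y_1,h_1,\dots,y_j,h_j)$ of outer letters $y_i$ and elements $h_i\in H$ such that $y_1h_1\cdots y_jh_j=e$ and the $j$ cosets
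$$y_1H,\quad y_1h_1y_2H,\quad\dots,\quad y_1h_1\cdots y_jH$$
are distinct. For $h\in H$, fix a shortest word $\bar h$ in $Y^{\pm1}$ representing $h$. We write $|c|=j$ and
$$\bar c=y_1\bar h_1\cdots y_j\bar h_j,\qquad \kappa(c)=\delta(\bar c)+|\bar c|.$$
Set $K=2304$. What matters about $K$ is that it does not depend on the generators.

\begin{prop}\label{prop:circuits}
Assume \eqref{eq:norm}. To each $w\in W_n$ one can assign a list $\mathcal C(w)$ of circuits, of total size at most $n$, so that
$$\delta(w)\le C\Bigl(n+\sum_{c\in\mathcal C(w)}\kappa(c)\Bigr),$$
with $C$ independent of $n$ and $w$, and so that each circuit $c$ occurs in $\mathcal C(w)$ at most $n\Delta(K/\sqrt\Delta)^{|c|}$ times on average. In particular, $\avg(n)=O(n)$ if
\begin{equation}\label{eq:series}
\sum_c\kappa(c)\,(K/\sqrt\Delta)^{|c|}<\infty.
\end{equation}
\end{prop}

We first show that a random closed path makes few visits to its starting point. Let $N_t(g)$ be the number of words of length $t$ representing $g$, and for real $t\ge0$ let
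$$u_t=\langle|A|^t\mathbf 1_e,\mathbf 1_e\rangle.$$
By the spectral theorem and H\"older's inequality, $\log u_t$ is convex, $u_0=1$, and $u_{t+s}\le\|A\|^su_t$. Since $A$ commutes with right translations, the Cauchy--Schwarz inequality gives
$$N_t(g)=\langle A^t\mathbf 1_e,\mathbf 1_g\rangle\le\bigl\||A|^{t/2}\mathbf 1_e\bigr\|\,\bigl\||A|^{t/2}\mathbf 1_g\bigr\|=u_t,$$
and $N_t(e)=u_t$ when $t$ is even. The next lemma is a finite-time version, under \eqref{eq:norm}, of Guivarc'h's theorem that the Green function is finite at its radius of convergence; see \cite[Theorem 7.8]{Woe}.

\begin{lemma}\label{lem:returns}
If \eqref{eq:norm} holds, then $\sum_{t=0}^nu_tu_{n-t}\le Ku_n$ for all $n$.
\end{lemma}

\begin{proof}
Convexity gives $u_tu_{n-t}\le u_n$, so we may assume $n\ge4$. Choose $r>0$ so that $a_t=r^tu_t$ satisfies $a_{n/2}=a_n$. Then $r\ge1/\|A\|$. By convexity, $a_t$ is nonincreasing on $[0,n/2]$ and at most $a_n$ on $[n/2,n]$. So, with $\Sigma=\sum_{t=0}^na_t$,
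$$\frac1{u_n}\sum_{t=0}^nu_tu_{n-t}=\frac1{a_n}\sum_{t=0}^na_ta_{n-t}\le2\Sigma.$$

Give each word of length $t$ the weight $r^t$. Let $T=\lfloor n/4\rfloor$, call a trivial word of length at most $T$ a \emph{short loop}, and let $L$ be the total weight of the short loops. The numbers $a_0,\dots,a_T$ are the $T+1\ge(n+1)/4$ largest terms of $\Sigma$, and those with even index make up at least half of their sum. Hence $\Sigma\le8L$.

For a letter $y$, let $b_y$ be the weight of the short loops having a prefix that represents $y^{-1}$. Let $f_y$ be the weight of the words of length at most $T$ which represent $y^{-1}$ and have no shorter prefix that does. Appending a short loop to such a word is injective, so $f_yL\le\Sigma$ and $f_y\le8$. Cutting a loop after its first prefix representing $y^{-1}$, we get
$$\sum_yb_y\le8\sum_{t\le T}r^t\sum_yN_t(y)=8\sum_{t\le T}r^tN_{t+1}(e)\le8\|A\|\Sigma\le192\sqrt\Delta\,L\le\frac{\Delta L}2.$$

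Let $U$ be the weight of the nonempty trivial words of length at most $T+2$ with no proper nonempty trivial prefix. These include $yvy^{-1}$ whenever $v$ is a short loop not counted by $b_y$, so
$$U\ge r^2\sum_y(L-b_y)\ge\frac{r^2\Delta L}2\ge\frac L{18}.$$
Appending a short loop to one of these words is again injective, and $2T+2\le n$, so $UL\le\Sigma\le8L$. Therefore $L\le144$ and $2\Sigma\le16L\le K$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:circuits}]
The prefixes of $w$ trace a closed path through the left cosets of $H$, which changes coset exactly at the outer letters. If $w$ has an outer letter, consider the first return of this path to a coset it has left. This gives a subword
$$y_1v_1y_2\cdots v_{j-1}y_j$$
representing an element $h_j^{-1}\in H$, where the $y_i$ are outer letters and the $v_i$ are words in the inner letters. If $v_i$ represents $h_i$, then $c=(y_1,h_1,\dots,y_j,h_j)$ is a circuit. We add $c$ to the list, replace the subword by $\bar h_j^{-1}$, and repeat until no outer letters remain. No outer letters are created, so the sizes of the circuits sum to at most $n$.

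Since $H$ is hyperbolic, a trivial word $v$ in the inner letters has area at most $C|v|$. The replacement above therefore costs at most
$$C\sum_{i<j}(|v_i|+|\bar h_i|)+\delta(\bar c)$$
relators. It removes the letters of the $v_i$ and creates at most $|\bar c|$ inner letters. Each inner letter is removed at most once, and the final word has area linear in its length. This proves the bound on $\delta(w)$.

A replacement does not change the element represented by the segment between two surviving outer letters. So each occurrence of $c$ in $\mathcal C(w)$ gives a different position in $w$ from which $w$, read cyclically, has the form $y_1w_1\cdots y_jw_j$ with $w_i$ representing $h_i$. By Lemma \ref{lem:returns}, the number of words of length $n$ of this form is at most
$$\sum_{t_1+\dots+t_j=n-j}u_{t_1}\cdots u_{t_j}\le K^{j}u_{n-j}\le K^j\frac{u_n}{u_j}\le(K/\sqrt\Delta)^ju_n,$$
because $u_j\ge u_2^{j/2}\ge\Delta^{j/2}$. If $n$ is even then $u_n=|W_n|$, and if $n$ is odd then $u_n\le\Delta|W_{n-1}|\le\Delta|W_n|$. Since $W_n$ is invariant under cyclic shifts, summing over the $n$ positions completes the proof.
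\end{proof}

\section{Acylindrically Hyperbolic Groups}\label{acyl}

We use the following theorem of Dahmani, Guirardel and Osin; see \cite[Theorems 4.24 and 6.14]{DGO} and \cite[Theorem 1.2]{Osin}.

\begin{thm}\label{thm:dgo}
An acylindrically hyperbolic group $G$ has a subgroup $H$, isomorphic to the product of $F_2$ and a finite group, and a possibly infinite relative presentation $G=(H*F(Z))/\langle\!\langle\mathcal R\rangle\!\rangle$ with the following properties. The words in $\mathcal R$ have bounded length in the alphabet $H\sqcup Z^{\pm1}$ and involve only finitely many elements of $H$. Every word of length $l$ in this alphabet which is trivial in $G$ is a product in $H*F(Z)$ of $O(l)$ conjugates of elements of $\mathcal R^{\pm1}$.
\end{thm}

We will take all the new generators in $H$. This increases $\Delta$ without creating any new circuits.

\begin{proof}[Proof of Theorem \ref{thm:acyl}]
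The condition is necessary, since $\delta(n)\le\Delta^n\avg(n)$.

Conversely, take $H$ as in Theorem \ref{thm:dgo}, with finite generating set $Y$. Fix a finite presentation of $G$ whose generating set $S$ contains $Y$ and the given finite set. We claim that there is a $C_1$ such that every circuit satisfies
\begin{equation}\label{eq:isolated}
|\bar c|\le C_1|c|.
\end{equation}
This is a form of Osin's lemma on isolated components (see \cite[\S4]{DGO}), and we include a proof.

Let $I$ be the left ideal of $\Z G$ generated by the $y-1$, $y\in Y$. For $\xi\in I$, let $\|\xi\|$ be the least value of $\sum_y\|\xi_y\|_1$ over all expressions $\xi=\sum_y\xi_y(y-1)$. This is subadditive and invariant under left multiplication by $G$. Define $\partial\colon H*F(Z)\to I$ by
$$\partial h=h-1\quad(h\in H),\qquad\partial z=0\quad(z\in Z),\qquad\partial(uv)=\partial u+u\,\partial v.$$
For $R\in\mathcal R$, the norm $\|\partial R\|$ is bounded and $\partial(uR^{\pm1}u^{-1})=\pm u\,\partial R$. So $\|\partial v\|=O(l)$ for any word $v$ of length $l$ in $H\sqcup Z^{\pm1}$ which is trivial in $G$.

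Apply this to a circuit $y_1h_1\cdots y_jh_j$, with each outer letter replaced by a fixed word in $H\sqcup Z^{\pm1}$. Each of these fixed words contributes a term of bounded norm, so with $g_i=y_1h_1\cdots y_i$ we get
$$\Bigl\|\sum_{i=1}^jg_i(h_i-1)\Bigr\|=O(j).$$
The cosets $g_iH$ are distinct, and right multiplication by $Y$ preserves each of them. An expression for the sum therefore gives, on each $g_iH$, a $1$-chain in a copy of the Cayley graph of $(H,Y)$ with boundary $g_ih_i-g_i$. Such a chain has mass at least $|\bar h_i|$. This proves \eqref{eq:isolated}.

A circuit $c$ is determined by $\bar c$, and the Dehn function is at most exponential. By \eqref{eq:isolated}, there is thus a $C_2$ with $\sum_{|c|=j}\kappa(c)\le C_2^j$ for all $j$. Now add to $S$ a basis of a free subgroup of $H$ of rank $m$, with one defining relator for each new generator. The new letters are inner, so the circuits are unchanged and no $\kappa(c)$ increases. For large $m$, \eqref{eq:norm} holds and $C_2K<\sqrt\Delta$. Then \eqref{eq:series} holds, and $\avg(n)=O(n)$.
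\end{proof}

\section{Simple Cycles}\label{cycles}

A lattice of higher rank has no subgroup like the one in Theorem \ref{thm:dgo}, and we must expect new generators to create new circuits. We will count them using a form of ping-pong that allows a few exceptions.

Let $\Gamma$ be a group, let $x_1,\dots,x_m\in\Gamma$, and let $X$ be the set of $2m$ letters $x_i^{\pm1}$. For $D\ge1$, we say that these elements form a \emph{$D$-table} if there are an action of $\Gamma$ on a set $\Omega$, subsets $U_x,Z_x\subset\Omega$ for $x\in X$, and sets of exceptional letters $E(g)\subset X$ for $g\in\Gamma$, such that $E(g)$ is closed under inverses, $|E(g)|\le D$, $E(e)=\emptyset$, and:
\begin{enumerate}
\item[(T1)] $x(\Omega\setminus Z_x)$ is a proper subset of $U_x$;
\item[(T2)] $gU_y\cap Z_x=\emptyset$ if $x,y\notin E(g)$ and $y\ne x^{-1}$;
\item[(T3)] $gU_x\cap U_x=\emptyset$ if $g\ne e$ and $x\notin E(g)$;
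\item[(T4)] no point of $\Omega$ lies in $Z_x$ for more than $D$ letters $x$.
\end{enumerate}
Exceptional letters play a similar role for the Schottky sets of \cite{Gou}. The last two conditions are uniform versions of conditions used to estimate norms in reduced $C^*$-algebras by Powers \cite{Pow}, by Bekka, Cowling and de la Harpe \cite{BCH}, and by Ozawa \cite{Oza}.

Under the hypotheses of (T2) we have $xgU_y\subsetneq U_x$. So for $l\ge1$, $y_i\in X$ and $g_i\in\Gamma$, with indices mod $l$,
\begin{equation}\label{eq:pingpong}
y_1g_1\cdots y_lg_l\ne e\quad\text{if $y_i,y_{i+1}\notin E(g_i)$ and $y_{i+1}\ne y_i^{-1}$ for all $i$,}
\end{equation}
because the product maps $U_{y_1}$ properly into itself. In particular, $x_1,\dots,x_m$ is a basis of a free group.

A trivial word is a \emph{simple cycle} if no proper nonempty subword of any of its cyclic shifts is trivial.

\begin{prop}\label{prop:cycles}
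Let $x_1,\dots,x_m$ form a $D$-table in $\Gamma$, and let $S$ be a finite family of elements of $\Gamma$. For $j\ge3$, the number of simple cycles of length $j$ in the letters $S^{\pm1}\sqcup X$ is at most $(Cm^{2/5})^j$, where $C$ depends only on $|S|$ and $D$.
\end{prop}

The idea is that a simple cycle must violate the hypothesis of \eqref{eq:pingpong} again and again, so that each of its letters in $X$ is either exceptional or paired with its inverse. An exceptional letter can be chosen in only $D$ ways. A pair can be chosen in $2m$ ways, which is just too many, but few of these choices let the word close up. The following lemma, proved by Powers's method, makes this precise.

\begin{lemma}\label{lem:powers}
Let $f\ge0$ be a finitely supported function on $\Gamma$, and let $f_x$ be its restriction to $\{g\ne e: x\notin E(g)\}$. Then, on $\ell^2(\Gamma)$,
$$\Bigl\|\sum_{x\in X}\lambda(x)\lambda(f_x)\lambda(x^{-1})\Bigr\|\le2\sqrt{2mD}\,\|\lambda(f)\|.$$
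\end{lemma}

\begin{proof}
Call the summands $T_x$. Since $0\le f_x\le f$, we have $\|T_x\|\le\|\lambda(f)\|$. Fix $\omega\in\Omega$, and let $Q_x$ be the projection onto the functions supported on $\{h:h\omega\in Z_{x^{-1}}\}$. For $g$ in the support of $f_x$, (T1) and (T3), applied to $x^{-1}$, show that $xgx^{-1}$ maps $\Omega\setminus Z_{x^{-1}}$ into $Z_{x^{-1}}$. Thus
$$T_x=Q_xT_x+(1-Q_x)T_xQ_x.$$
If $\phi$ is a unit vector, then $\sum_x\|Q_x\phi\|^2\le D$ by (T4). So for unit vectors $\phi,\psi$,
$$\sum_x|\langle T_x\phi,\psi\rangle|\le\|\lambda(f)\|\sum_x(\|Q_x\psi\|+\|Q_x\phi\|)\le2\sqrt{2mD}\,\|\lambda(f)\|,$$
as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cycles}]
For a word $u$, write $E(u)$ for the exceptional set of the element it represents. Call a word \emph{derivable} if it can be obtained by these rules:
\begin{enumerate}
\item[(R1)] a letter of $S^{\pm1}$ is derivable;
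\item[(R2)] if $u$ and $v$ are derivable, so is $uv$;
\item[(R3)] if $u$ is derivable and $x\in E(u)$, then $xu$ and $ux$ are derivable;
\item[(R4)] if $u$ is derivable and nontrivial and $x\in X\setminus E(u)$, then $xux^{-1}$ is derivable.
\end{enumerate}

We claim that every simple cycle of length at least $3$ has a derivable cyclic shift. Write it around a circle. Choose disjoint arcs spelling derivable words which cover every letter of $S^{\pm1}$ and, subject to this, as many letters as possible. If all letters are covered, the claim follows from (R2). Otherwise the cycle reads $y_1u_1\cdots y_lu_l$, where $l\ge1$, the $y_i\in X$ are the uncovered letters, and each $u_i$ is derivable or empty. If $y_i$ or $y_{i+1}$ were in $E(u_i)$, then $u_i$ would be nonempty and (R3) would cover another letter. So by \eqref{eq:pingpong} there is an $i$ with $y_{i+1}=y_i^{-1}$, and in particular $l\ge2$. As the cycle is simple and has length at least $3$, the word $u_i$ is nonempty and nontrivial. Then (R4) covers two more letters, a contradiction.

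The \emph{pattern} of a derivation is its tree of rules, in which we record the letters used in (R1) and the side used in (R3) but not the letters of $X$. A pattern for words of length $j$ has fewer than $2j$ nodes, each with one of $2|S|+4$ labels, and is determined by the list of its labels in prefix order. So there are at most $(2|S|+5)^{2j}$ patterns.

Fix a pattern with $a$ uses of (R3) and $b$ uses of (R4), so that $a+2b\le j$. Let $f(g)$ be the number of derivations with this pattern whose result represents $g$. We estimate $\|f\|_1$ and $\|\lambda(f)\|$ by induction on the tree. Both equal $1$ for (R1), and both are submultiplicative under (R2), which is convolution. Rule (R3) multiplies them by at most $D$ and $2m$, respectively. Rule (R4) multiplies them by at most $2m$ and, by Lemma \ref{lem:powers}, $2\sqrt{2mD}$. Hence
$$\|f\|_1\le D^a(2m)^b,\qquad\|\lambda(f)\|\le(2\sqrt D)^b(2m)^{a+b/2}.$$
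Each of these norms is at least $f(e)$, so
$$f(e)\le\|f\|_1^{3/5}\|\lambda(f)\|^{2/5}\le(2D)^{a+b}(2m)^{2(a+2b)/5}\le(2D)^j(2m)^{2j/5}.$$
Summing over the patterns and the $j$ cyclic shifts proves the proposition.
\end{proof}

\section{Linear Groups}\label{linear}

Theorem \ref{thm:linear} will follow from the existence of large tables.

\begin{prop}\label{prop:table}
Let $G$ be an infinite, finitely generated subgroup of $\GL_k(\C)$ with no infinite solvable normal subgroup. There are a finite normal subgroup $H$ and a constant $D$ such that $G/H$ has a $D$-table with $m$ elements for every $m$.
\end{prop}

As in the proof of the Tits alternative \cite{Tits}, we play ping-pong in projective space. Conditions (T2) and (T4) come from general position. Condition (T3) requires every nontrivial element to be uniformly far from the identity, and to achieve this we use several absolute values at once.

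Let $\fs$ be the quotient of the Lie algebra of the Zariski closure of $G$ by its radical, and let $H$ be the kernel of $G\to\Aut(\fs)$. The elements of $G$ in the solvable radical of the Zariski closure form a solvable normal subgroup of $G$ which has finite index in $H$. So $H$ is finite and $\fs\ne0$. Let $\Gamma=G/H\subset\Aut(\fs)$, let $\bS$ be the identity component of $\Aut(\fs)$, and let $\Gamma_0=\Gamma\cap\bS$. Then $\Gamma_0$ is a normal subgroup of finite index in $\Gamma$ and is Zariski dense in $\bS$. Since $\bS$ is connected, finitely many nonempty Zariski open subsets of $\bS^l$ always have a common point in $\Gamma_0^l$.

We will consider absolute values on $\C$ other than the usual one. Given one, we measure vectors and matrices by their largest entry in a fixed basis. Linear maps are then bounded, and injective linear maps are bounded below, since they have left inverses. A matrix $g$ is \emph{proximal} if it has a unique eigenvalue $\mu$ of largest absolute value and this eigenvalue is simple. In that case $\mu^{-M}g^M$ converges to a matrix of rank one as $M\to\infty$. Over the reals, the following lemma is due to Abels, Margulis and Soifer \cite{AMS}.

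\begin{lemma}\label{lem:ams}
Let $V_1,\dots,V_l$ be irreducible representations of $\bS$, each equipped with an absolute value on $\C$. If each $V_i$ has a proximal element in $\Gamma_0$, then some element of $\Gamma_0$ is proximal on all of them.
\end{lemma}

\begin{proof}
By Burnside's theorem, $\bS$ spans $\End(V_i)$. So we can choose a family $F$ of $\sum_i(\dim V_i)^2$ elements of $\Gamma_0$ such that, for each $i$, any $(\dim V_i)^2$ of them span $\End(V_i)$. There is then an $\epsilon>0$ such that for any $B_i\in\End(V_i)$, fewer than $(\dim V_i)^2$ of the $f\in F$ violate
$$|\tr(B_if)|\ge\epsilon\|B_i\|.$$
Hence one $f\in F$ satisfies this for all $i$ at once.

Given $g,h\in\Gamma_0$, take for $B_i$ the product of a largest column of $h$ and a largest row of $g$. We get an $f$ with $\|gfh\|\ge\epsilon\|g\|\|h\|$ on every $V_i$. On each $V_i$, the bounded function $\sigma(g)=\|{\wedge^2g}\|/\|g\|^2$ then satisfies $\sigma(gfh)\le C\sigma(g)\sigma(h)$. It tends to $0$ along the powers of a proximal element. By combining $l$ high powers in this way, we find $g\in\Gamma_0$ with $\sigma(g)$ arbitrarily small on every $V_i$.

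Now choose $f\in F$ with $|\tr(gf)|\ge\epsilon\|g\|$ on every $V_i$. The two largest eigenvalues of $gf$, counted with multiplicity, satisfy $|\mu_1|\ge c\|g\|$ and $|\mu_1\mu_2|\le C\sigma(g)\|g\|^2$. So $gf$ is proximal on every $V_i$ when $\sigma(g)$ is small enough.
\end{proof}

\begin{lemma}\label{lem:reps}
There are $\gamma\in\Gamma_0$, $c_0>0$, and finitely many irreducible representations $V_\nu$ of $\bS$ of dimension at least $2$, each equipped with an absolute value on $\C$, such that:
\begin{enumerate}
\item[(a)] the action of $\Gamma_0$ on $\PP(V_\nu)$ extends to a projective action of $\Gamma$;
\item[(b)] $\gamma$ and $\gamma^{-1}$ are proximal on every $V_\nu$;
\item[(c)] for each $g\in\Gamma\setminus\{e\}$ there is a $\nu$ such that a matrix of $g$ on $V_\nu$ has distance at least $c_0\|g\|$ from the scalar matrices.
\end{enumerate}
\end{lemma}

\begin{proof}
We first choose the absolute values. The algebra $\fs$ is the direct sum of its minimal $\Gamma$-invariant ideals. Let $\ft$ be one of these. By Zariski density, $\Gamma$ acts irreducibly on $\ft$, with infinite image. So there are $b_1=e,b_2,\dots\in\Gamma$ giving a basis of $\End(\ft)$. Let $L$ be the field generated by the traces of the elements of $\Gamma$ on $\ft$. The trace form is nondegenerate, so these elements have coordinates in $L$ in the basis $(b_i)$. All the traces lie in the ring generated by the $\tr b_i$ and the coordinates of the $s^{\pm1}b_i$, where $s$ runs over a finite generating set of $\Gamma$. This is a finitely generated subring of $L$, and in particular $L$ is a finitely generated field.

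Such a field has a family of absolute values $|\cdot|_\nu$, with weights $d_\nu>0$, such that each $z\ne0$ satisfies $|z|_\nu=1$ for almost all $\nu$ and $\prod_\nu|z|_\nu^{d_\nu}=1$; see \cite[\S1.4]{BG}. If $L$ is a number field, they are given by its places. Otherwise they are given by the prime divisors of a normal projective model of $L$ over a number field, and every transcendental element has a pole. Call $\nu$ \emph{large} if some trace has absolute value greater than $1$, for $\nu$ nonarchimedean, or greater than $\dim\ft$, for $\nu$ archimedean.

Only finitely many $\nu$ are large, since the traces lie in a finitely generated ring. At least one is large. Otherwise $L$ would be a number field and the traces would be algebraic integers with bounded conjugates. There would then be finitely many of them, whereas the numbers $\tr(gb_i)$ determine $g|_\ft$. Extend each large absolute value to $\C$.

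If $g|_\ft\ne1$, then $z=\tr(gb_i)-\tr(b_i)$ is nonzero for some $i$. The product of the $|z|_\nu^{d_\nu}$ over the $\nu$ which are not large is bounded independently of $g$. So $|z|_\nu\ge c$ for some large $\nu$, and hence
\begin{equation}\label{eq:discrete}
\|g|_\ft-1\|_\nu\ge c\quad\text{for some large $\nu$,}
\end{equation}
with $c$ independent of $g$. From now on $\nu$ ranges over the large absolute values of all the ideals $\ft$.

Next we choose the representations. Fix a maximal torus of $\bS$ and a system of simple roots. Let $\omega_\alpha$ be the fundamental weights, multiplied by a common positive integer so as to be characters of the torus, and let $V(\omega)$ be the irreducible representation with highest weight $\omega$. For a given $\nu$, the semisimple part of any $g\in\bS$ is conjugate to an element $t$ of the torus with $|\alpha(t)|_\nu\ge1$ for all simple roots $\alpha$. Then $g$ is proximal on $V(\omega)$ if and only if $|\alpha(t)|_\nu>1$ for every simple root $\alpha$ not orthogonal to $\omega$. Indeed, $\omega-\alpha$ is a weight for each such $\alpha$, and every weight other than $\omega$ lies below one of these.

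Let $\Pi_\nu$ be the set of $\alpha$ for which some element of $\Gamma_0$ is proximal on $V(\omega_\alpha)$ with respect to $\nu$, and let
$$V_\nu=V\Bigl(\sum_{\alpha\in\Pi_\nu}\omega_\alpha\Bigr).$$
Since $\nu$ is large for $\ft$, some element of $\Gamma$, and so some element of $\Gamma_0$, has an eigenvalue on $\ft$ of absolute value greater than $1$. Therefore $\Pi_\nu$ contains a root of $\ft$, and $\ft$ acts nontrivially on $V_\nu$. Lemma \ref{lem:ams}, applied to the $V(\omega_\alpha)$ and their duals for all $\nu$ and all $\alpha\in\Pi_\nu$, gives (b).

As $\Gamma$ normalizes $\Gamma_0$, the diagram automorphism induced by any $g\in\Gamma$ preserves $\Pi_\nu$. So the twist of $V_\nu$ by $g$ is isomorphic to $V_\nu$. By Schur's lemma the isomorphism is unique up to a scalar, which gives (a). The map $\fs\to\End(V_\nu)$ is then $\Gamma$-equivariant, where $\Gamma$ acts on $\End(V_\nu)$ by conjugation. It is injective on $\ft$, since $\ft$ is minimal. Thus if a multiple of the matrix of $g$ on $V_\nu$ is close to the identity, so is $g|_\ft$, and (c) follows from \eqref{eq:discrete}.
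\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:table}]
Let $R$ be the number of representations in Lemma \ref{lem:reps}, let $p$ be the largest of their dimensions, and let $D=6Rp^2$. Fix $m$. We will choose $g_x\in\Gamma_0$ for each of the $2m$ letters $x$, and an integer $M$, and let the letter $x=x_i^{\pm1}$ represent
$$g_x\,\gamma^{\pm M}\,g_{x^{-1}}^{-1}.$$
On $V_\nu$, suitable multiples of $\gamma^{\pm M}$ converge to a rank one map $v\mapsto\varphi_\pm(v)v_\pm$. So multiples of $x$ converge to $v\mapsto\varphi_x(v)v_x$, where
$$v_x=g_xv_\pm,\qquad\varphi_x=\varphi_\pm\circ g_{x^{-1}}^{-1}.$$
We choose the $g_x$ so that the following hold on every $V_\nu$, for all $B\in\End(V_\nu)$.
\begin{enumerate}
\item[(i)] $\varphi_x(v_y)\ne0$ if $y\ne x^{-1}$.
\item[(ii)] If $\varphi_x(Bv_y)=0$ for $p^2$ pairs $(x,y)$, and the $2p^2$ letters $x^{-1},y$ from these pairs are distinct, then $B=0$.
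\item[(iii)] If $Bv_x\wedge v_x=0$ for $p^2$ letters $x$, then $B$ is scalar.
\item[(iv)] If $\varphi_x(v)=0$ for $p$ letters $x$, then $v=0$.
\end{enumerate}
Each instance of these is a Zariski open condition on $(g_x)\in\bS^{2m}$, so it is enough to check that each can be satisfied. For (i) this follows from irreducibility. For the others, impose the equations one at a time. Each involves new variables $g_x$, and these can be chosen to lower the dimension of the solution space as long as it contains an unwanted solution. In (ii) and (iv) this is because the orbits of $v_\pm$ and $\varphi_\pm$ span $V_\nu$ and its dual. In (iii), if the orbit of $v_\pm$ consists of eigenvectors of $B$, then it lies in one eigenspace, since $\bS$ is an irreducible variety, and so $B$ is scalar.

Conditions (i)--(iv) say that finitely many linear maps are injective, modulo scalars in the case of (iii). So there is an $\epsilon>0$ such that
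$$|\varphi_x(v_y)|\ge\epsilon,\qquad\max|\varphi_x(Bv_y)|\ge\epsilon\|B\|,$$
$$\max\|Bv_x\wedge v_x\|\ge\epsilon\|B\|,\qquad\max|\varphi_x(v)|\ge\epsilon\|v\|$$
for all choices of letters as in (i)--(iv), respectively. In the third inequality we assume that $B$ has distance at least $c_0\|B\|$ from the scalars.

For $g\ne e$, define $E(g)$ as follows. For each $\nu$, consider the pairs $(x,y)$ with $y\ne x^{-1}$ and $|\varphi_x(gv_y)|<\epsilon\|g\|$. Take a maximal family of them for which the sets $\{x^{-1},y\}$ are disjoint, and put these sets in $E(g)$. The family has fewer than $p^2$ members. Next, for one $\nu$ given by Lemma \ref{lem:reps}(c), add the letters $x$ with $\|gv_x\wedge v_x\|<\epsilon\|g\|$, of which there are fewer than $p^2$. Finally, add inverses. Then $|E(g)|\le D$. Set $E(e)=\emptyset$.

Let $\Omega=\prod_\nu\PP(V_\nu)$ and $0<\eta<1$. Let $U_x$ be the set of points all of whose coordinates have the form $[v_x+z]$ with $\|z\|\le\eta$. Let $Z_x$ be the set of points having some coordinate $[v]$ with $|\varphi_x(v)|<\eta\|v\|$. If $\eta\le\epsilon$, then (T4) holds.

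Below, $\|z\|,\|z'\|\le\eta$ and the constants do not depend on $g$ or $\eta$. If $x,y\notin E(g)$ and $y\ne x^{-1}$, then by maximality, or by (i) when $g=e$, we have on every $V_\nu$
$$|\varphi_x(g(v_y+z))|\ge(\epsilon-C\eta)\|g\|,\qquad\|g(v_y+z)\|\le C\|g\|.$$
If $g\ne e$ and $x\notin E(g)$, then on some $V_\nu$
$$\|g(v_x+z)\wedge(v_x+z')\|\ge(\epsilon-C\eta)\|g\|.$$
These give (T2) and (T3) when $\eta$ is small.

None of these choices depends on $M$. As $M\to\infty$, the set $x(\Omega\setminus Z_x)$ shrinks to the point with coordinates $[v_x]$. The absolute values are nontrivial and $\dim V_\nu\ge2$, so $U_x$ contains other points as well. Hence (T1) holds for large $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
A finite group has $\delta(n)=O(n)$, so assume $G$ is infinite. Take $H$ and $D$ from Proposition \ref{prop:table}, let $Y=H\setminus\{e\}$, and let $S$ be a finite generating set containing $Y$ and the given finite set. Add to $S$ lifts of a $D$-table of $G/H$ with $m$ elements. These form a basis of a free group, so \eqref{eq:norm} holds for large $m$.

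Since $H$ is normal, the outer letters of a circuit spell a simple cycle in $G/H$. By Proposition \ref{prop:cycles}, for $j\ge3$,
$$\sum_{|c|=j}(K/\sqrt\Delta)^j\le\bigl(|H|\,Cm^{2/5}\cdot Km^{-1/2}\bigr)^j,$$
with $C$ independent of $m$. Fix $m$ so large that the right side is at most $2^{-j}$. A circuit of size $j$ has $\kappa(c)\le\delta(2j)+2j$, where $\delta$ is the Dehn function of the new presentation, and there are finitely many circuits of size $2$. If $\delta$ is subexponential, then \eqref{eq:series} holds, which proves (a).

For (b), let $J=\lceil2\log_2n\rceil$. By Proposition \ref{prop:circuits}, the proportion of $w\in W_n$ for which $\mathcal C(w)$ contains a circuit of size greater than $J$ is at most $n\Delta2^{-J}\le\Delta/n$. For all other $w$, the same proposition gives $\delta(w)\le Cn(1+\delta(2J))$.
\end{proof}

\section{Baumslag--Solitar Groups}\label{bs}

Give $BS(1,q)$ the generators $t,a,a^2,\dots,a^k$, with the usual relator and one defining relator for each $a^j$, $2\le j\le k$. Then $\Delta=2k+3$. The return probability $p_n=|W_n|/\Delta^n$ is known to be $\exp(-\Theta(n^{1/3}))$; the upper bound is in \cite{HS} and the lower bound in \cite{CGP}. We will estimate
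$$M_n=p_n\,\avg(n)=\Delta^{-n}\sum_{w\in W_n}\delta(w).$$
The \emph{heights} of a word are the exponent sums of $t$ in its prefixes. A word whose heights span an interval of length $h$ can have area about $q^h$, and it closes up with probability about $q^{-h}$. We show that in the cases named in Theorem \ref{thm:bs} these factors cancel, so that $M_n$ lies between two powers of $n$.

\begin{proof}[Proof of Theorem \ref{thm:bs}]
Call a word an \emph{arch} if its heights are nonnegative and its final height is $0$, and let $h(w)$ be its largest height. An arch represents $a^b$ with $b=\sum_ic_iq^i$, where $c_i$ is the total exponent of $a$ at height $i$.

We begin with lower bounds. If $u$ and $v$ are arches representing $a^b$, then
\begin{equation}\label{eq:word}
tut^{-1}\,a\,tv^{-1}t^{-1}\,a^{-1}
\end{equation}
is trivial and has area at least $|b|$. To see this, eliminate the extra generators and follow the $t$-corridor from the first letter in a van Kampen diagram. It ends at a boundary letter crossing the same edge of the Bass--Serre tree. Only the four displayed letters $t^{\pm1}$ pass between heights $0$ and $1$, and the last two cross the edge to $at\langle a\rangle\ne t\langle a\rangle$. So the corridor ends just after $u$. Its upper side represents $a^b$, so it has at least $|b|$ cells.

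Taking $u=v=t^hat^{-h}$ gives a word of length $4h+8$ and area at least $q^h$. For $k=1$ it follows that $\avg(n)\ge5^{-n}q^{\lfloor n/4\rfloor-2}$. Since the Dehn function is exponential, this proves the statement for $q>625$.

Next let $s=\lfloor(n-8)/2\rfloor$, with $n$ large. At least $c\Delta^s/n$ words of length $s$ have final height $0$, and each has a cyclic shift which is an arch. So for some $h$ there are at least $c\Delta^s/n^3$ arches of length $s$ with largest height $h$. In each, insert $a$ or $a^{-1}$ at the first visit to height $h$, choosing the sign so that the result represents $a^b$ with $|b|\ge q^h$. This is injective, and $|b|\le knq^h$. By the Cauchy--Schwarz inequality, at least $c\Delta^{2s}n^{-7}q^{-h}$ pairs $(u,v)$ of the resulting words have the same $b$. Padding the words \eqref{eq:word} to length $n$, we get
\begin{equation}\label{eq:lower}
M_n\ge cn^{-7}.
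\end{equation}

We turn to the upper bound. A trivial arch $w$ of length $n$ is freely equal to a product of at most $n$ words $t^ia^jt^{-i}$ with $0\le i\le h(w)$ and $|j|\le k$. Rewriting each as a power of $a$ shows that $\delta(w)\le Cnq^{h(w)}$. Every trivial word has a cyclic shift which is an arch, so
\begin{equation}\label{eq:upper}
M_n\le Cn^2\sum_{h=0}^nq^hB_h,
\end{equation}
where $B_h$ is the sum of $\Delta^{-|w|}$ over the trivial arches $w$, of all lengths, with $h(w)=h$.

The letters $t^{\pm1}$ of such an arch form a Dyck path. Let $m_0=1$, and for $1\le i\le h$ let $m_i\ge1$ be the number of its steps from height $i-1$ to height $i$. Distributing the excursions above each height among those above the previous one, we see that there are
$$\prod_{i=0}^{h-1}\binom{m_i+m_{i+1}-1}{m_{i+1}}$$
Dyck paths with given $m_1,\dots,m_h$. Such a path has $l=2(m_1+\dots+m_h)$ steps and $l+1$ vertices, of which $m_i+m_{i+1}$ are at height $i$ when $i<h$.

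The arch is obtained by inserting at each vertex a word in the $2k+1$ letters $a^j$, $|j|\le k$. The possible insertions at a vertex have total weight $\sum_{r\ge0}((2k+1)/\Delta)^r=\Delta/2$. So the arches over the given path have total weight
$$\Delta^{-l}\Bigl(\frac\Delta2\Bigr)^{l+1}=\frac\Delta2\,2^{-l}\le\frac\Delta2\prod_{i=0}^{h-1}2^{-m_i-m_{i+1}}.$$
When this weight is normalized to be a probability measure, the exponents inserted at different vertices are independent, each with characteristic function $2/(\Delta-\sum_{|j|\le k}\cos j\theta)$. Put
$$\beta_r=\Delta-\sum_{|j|\le k}\cos\frac{2\pi jr}q\ \ge2,\qquad0\le r<q.$$
Given $c_0,\dots,c_{i-1}$, the equation $\sum c_iq^i=0$ allows at most one residue class mod $q$ for $c_i$. By Fourier inversion on $\Z/q\Z$, this class has probability at most $q^{-1}\sum_r(2/\beta_r)^{m_i+m_{i+1}}$. Using this for $0\le i<h$, we find
$$q^hB_h\le\frac\Delta2\sum_{m_1,\dots,m_h\ge1}\ \prod_{i=0}^{h-1}P(m_i,m_{i+1}),\qquad P(i,j)=\binom{i+j-1}j\sum_{r=0}^{q-1}\beta_r^{-i-j}.$$

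By the binomial series, $\sum_{j\ge1}P(i,j)=\sum_r\bigl((\beta_r-1)^{-i}-\beta_r^{-i}\bigr)$. Since $\beta_0=2$, all these row sums are at most $1$ provided that
\begin{equation}\label{eq:rows}
\sum_{r=1}^{q-1}\bigl((\beta_r-1)^{-i}-\beta_r^{-i}\bigr)\le2^{-i}\qquad\text{for all }i\ge1.
\end{equation}
If $k=q$, then $\beta_r=2q+2$ for $r\ne0$, and the left side is at most $(q-1)(2q+1)^{-i}\le2^{-i}$. If $k=1$, then $\beta_r=4-2\cos(2\pi r/q)$, and for $q=2,3,4$ the left side is at most
$$5^{-i},\qquad2\cdot4^{-i},\qquad2\cdot3^{-i}-4^{-i},$$
respectively. So \eqref{eq:rows} holds in all these cases, and $q^hB_h\le\Delta/2$. By \eqref{eq:lower} and \eqref{eq:upper},
$$\frac{cn^{-7}}{p_n}\le\avg(n)\le\frac{Cn^3}{p_n},$$
and therefore $\avg(n)=\exp(\Theta(n^{1/3}))$.
\end{proof}

\section{Conclusion}

The generating sets in Theorems \ref{thm:linear} and \ref{thm:acyl} are large, and our proofs say nothing about familiar ones such as the elementary matrices in $\SL_k(\Z)$. Some choice is needed in statements of this kind, as Theorem \ref{thm:bs} illustrates. It is natural to ask for the least growth of $\avg$ over all presentations of a group, and whether this is a quasi-isometry invariant.

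For linear groups with exponential Dehn function, we have bounded the area of a typical word but not the mean. The new generators become longer as $m$ grows, so the area of a circuit of size $j$ might outweigh the factor $m^{-j/10}$. We do not know whether $\SL_3(\Z)$ has a presentation with linear, or even subexponential, averaged Dehn function.

For $BS(1,q)$ with its usual generators, we have left open the range $5\le q\le625$, and have not tried to optimize either end of it. The upper bound in section \ref{bs} rests on the fact that the area of a loop is at most about the volume of the region it explores. One may ask whether the same comparison gives every polycyclic group a presentation with $\avg(n)\le\exp(O(n^{1/3}))$.

\begin{thebibliography}{99}

\bibitem{AMS} H. Abels, G. A. Margulis and G. A. Soifer, Semigroups containing proximal linear maps, \emph{Israel J. Math.} 91 (1995).

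\bibitem{BGKL} S. Balasubramanian, S. Gopalakrishnan, A. Khudorozhkov and E. Lake, Glassy word problems: ultraslow relaxation, Hilbert space jamming, and computational complexity, arXiv:2312.04562.

\bibitem{BCH} M. Bekka, M. Cowling and P. de la Harpe, Some groups whose reduced $C^*$-algebra is simple, \emph{Publ. Math. IH\'ES} 80 (1994).

\bibitem{BV} O. Bogopolski and E. Ventura, The mean Dehn functions of abelian groups, \emph{J. Group Theory} 11 (2008).

\bibitem{BG} E. Bombieri and W. Gubler, \emph{Heights in Diophantine Geometry}, Cambridge Univ. Press, 2006.

\bibitem{BrV} M. R. Bridson and K. Vogtmann, The Dehn functions of $\Out(F_n)$ and $\Aut(F_n)$, \emph{Ann. Inst. Fourier} 62 (2012).

\bibitem{CGP} T. Coulhon, A. Grigor'yan and C. Pittet, A geometric approach to on-diagonal heat kernel lower bounds on groups, \emph{Ann. Inst. Fourier} 51 (2001).

\bibitem{DGO} F. Dahmani, V. Guirardel and D. Osin, Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces, \emph{Mem. Amer. Math. Soc.} 245 (2017).

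\bibitem{Eps} D. B. A. Epstein et al., \emph{Word Processing in Groups}, Jones and Bartlett, 1992.

\bibitem{GG} J. Garc\'ia-Mej\'ia and A. Goldsborough, Random Dehn function of groups, arXiv:2411.12715.

\bibitem{Gou} S. Gou\"ezel, Exponential bounds for random walks on hyperbolic spaces without moment conditions, \emph{Tunis. J. Math.} 4 (2022).

\bibitem{Gro} M. Gromov, \emph{Asymptotic Invariants of Infinite Groups}, London Math. Soc. Lecture Note Ser. 182, 1993.

\bibitem{HS} W. Hebisch and L. Saloff-Coste, Gaussian estimates for Markov chains and random walks on groups, \emph{Ann. Probab.} 21 (1993).

\bibitem{Kes} H. Kesten, Symmetric random walks on groups, \emph{Trans. Amer. Math. Soc.} 92 (1959).

\bibitem{KR} E. G. Kukina and V. A. Roman'kov, Subquadratic growth of the averaged Dehn function for free abelian groups, \emph{Siberian Math. J.} 44 (2003).

\bibitem{Leu} E. Leuzinger, On polyhedral retracts and compactifications of locally symmetric spaces, \emph{Differential Geom. Appl.} 20 (2004).

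\bibitem{Mos} L. Mosher, Mapping class groups are automatic, \emph{Ann. of Math.} 142 (1995).

\bibitem{Osin} D. Osin, Acylindrically hyperbolic groups, \emph{Trans. Amer. Math. Soc.} 368 (2016).

\bibitem{Oza} N. Ozawa, Proximality and selflessness for group $C^*$-algebras, preprint, 2025.

\bibitem{PS} I. Pak and T. Smirnova-Nagnibeda, On non-uniqueness of percolation on nonamenable Cayley graphs, \emph{C. R. Acad. Sci. Paris S\'er. I} 330 (2000).

\bibitem{Pow} R. T. Powers, Simplicity of the $C^*$-algebra associated with the free group on two generators, \emph{Duke Math. J.} 42 (1975).

\bibitem{Sis} A. Sisto, Tracking rates of random walks, \emph{Israel J. Math.} 220 (2017).

\bibitem{Tits} J. Tits, Free subgroups in linear groups, \emph{J. Algebra} 20 (1972).

\bibitem{Woe} W. Woess, \emph{Random Walks on Infinite Graphs and Groups}, Cambridge Univ. Press, 2000.

\bibitem{You} R. Young, Averaged Dehn functions for nilpotent groups, \emph{Topology} 47 (2008).

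\bibitem{YouSL} R. Young, The Dehn function of $\SL(n;\Z)$, \emph{Ann. of Math.} 177 (2013).

\end{thebibliography}
\end{document}
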